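\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,times,array}
\usepackage[letterpaper,margin=1.3in]{geometry}

\newtheorem{THM}{Theorem}
\newtheorem{LE}[THM]{Lemma}
\newtheorem{PR}[THM]{Proposition}
\newtheorem{CO}[THM]{Corollary}
\newtheorem{CN}[THM]{Conjecture}
\newtheorem{DE}[THM]{Definition}
\newcommand{\C}{\mathcal{C}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\cuboid}{\mathrm{cuboid}}
\newcommand{\1}{{\bf 1}}

\title{Ideal $k$-wise intersecting clutters beyond the binary case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abdi, Cornu\'ejols, Huynh and Lee conjectured that, for some constant $k$, no ideal clutter is $k$-wise intersecting, and proved this for binary clutters. We go beyond binary clutters in three ways. First, every ideal $k$-wise intersecting clutter has at least $(k+1)!$ elements, so an ideal clutter on $n$ elements without singleton members has chromatic number $O(\log n/\log\log n)$. Secondly, the conjecture holds modulo two for all ideal clutters: if no element lies in every member, then there are $14$ sets without a common element, each the symmetric difference of an odd number of members. Thirdly, the conjecture holds for clutters defined by a system of parity equations with a bounded number $t$ of right-hand sides, where $t=1$ is the binary case. Here $k=14$ suffices for all $t\leq 2^{3\cdot 10^9}$, and $k=O(\log\log t/\log\log\log t)$ in general. The conjecture itself remains open.
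\end{abstract}

\section{Introduction}

A \emph{clutter} $\C$ over a finite \emph{ground set} $V$ is a family of pairwise incomparable subsets of $V$, called \emph{members}. We assume that there is at least one member and that members are nonempty. A \emph{cover} is a set of elements that meets every member, and the \emph{covering number} $\tau(\C)$ is the least size of a cover. The clutter is \emph{ideal} if the polyhedron
$$\{x\in\mathbb{R}^V_+ : x(C)\geq 1 \ \ \forall C\in\C\}$$
is integral. It is \emph{binary} if every \emph{odd sum} contains a member, where an odd sum is the symmetric difference of an odd number of members.

\begin{DE}
Let $k\geq 1$. A clutter $\C$ is \emph{$k$-wise intersecting} if $\tau(\C)\geq 2$ and any $k$ members, not necessarily distinct, have a common element.
\end{DE}

Abdi, Cornu\'ejols, Huynh and Lee~\cite{ACHL} proposed that idealness rules out this property once $k$ is large.

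\begin{CN}[\cite{ACHL}]\label{con}
For some integer $k\geq 4$, no ideal clutter is $k$-wise intersecting.
\end{CN}

They expect $k=4$ to work, and they gave an ideal $3$-wise intersecting binary clutter on $30$ elements. Their main theorem, which rests on Jaeger's $8$-flow theorem~\cite{Jaeger} and on Seymour's decomposition of the matroids with the sums of circuits property~\cite{Seymour81}, is the following.

\begin{THM}[\cite{ACHL}]\label{achl}
No ideal binary clutter is $4$-wise intersecting.
\end{THM}

For arbitrary ideal clutters, the best earlier bound we know of comes from sampling members from a fractional packing of value two. It shows that an ideal $k$-wise intersecting clutter has at least $2^k$ elements. Our first result improves the order of growth.

\begin{THM}\label{factorial}
Let $\C$ be an ideal $k$-wise intersecting clutter over ground set $V$, and let $\tau:=\tau(\C)$. Then
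\begin{enumerate}[(i)]
\item $|V|\geq \tau(\tau+1)\cdots(\tau+k-1)\geq (k+1)!$,
\item the minimal covers of $\C$ have at least $k$ different sizes, and
\item every member has at least $k!$ elements.
\end{enumerate}
\end{THM}

Part (i) is tight for $k=2$, as the triangles of $K_4$ show. For $k=3$ it gives $24$, against the known example on $30$ elements. For $k=4$, we see that ``binary'' in Theorem~\ref{achl} can be replaced by any one of three hypotheses: fewer than $120$ elements, minimal covers of at most three sizes, or a member with fewer than $24$ elements.

Our second result also applies to all ideal clutters, and its constant is absolute.

\begin{THM}\label{mod2}
Every ideal clutter with covering number at least two has $14$ odd sums without a common element.
\end{THM}

Conjecture~\ref{con} asks for the same conclusion with members in place of odd sums. For binary clutters the two conclusions are equivalent, so Theorem~\ref{mod2} proves the conjecture for that class using neither the $8$-flow theorem nor a decomposition theorem.

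Our third result produces actual members, and its bound does not depend on the size of the ground set. Write $\chi_C$ for the incidence vector of $C$.

\begin{DE}
The \emph{binary index} $\beta(\C)$ is the least integer $t$ for which there are a matrix $A$ and vectors $b_1,\ldots,b_t$ over $GF(2)$ such that the members of $\C$ are the minimal sets $C\subseteq V$ with $A\chi_C\in\{b_1,\ldots,b_t\}$.
\end{DE}

The odd sums form the affine hull of the members over $GF(2)$, so $\beta(\C)=1$ if and only if $\C$ is binary. Taking $A$ to be the identity shows that $\beta(\C)\leq|\C|$ for every clutter. The index can be far smaller than $|\C|$. For instance, the minimal edge sets of a graph that are $T$-joins for some $T$ from a list of $t$ vertex sets form a clutter of index at most $t$.

\begin{THM}\label{index}
Let $k\geq 14$. Every ideal $k$-wise intersecting clutter $\C$ satisfies
$$\beta(\C)\geq 2^{(k+1)!/420}.$$
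In particular, no ideal clutter of binary index at most $2^{3\cdot 10^9}$ is $14$-wise intersecting.
\end{THM}

The matrix may also vary with the right-hand side, at the price of a linear bound.

\begin{THM}\label{union}
Let $\C_1,\ldots,\C_s$ be binary clutters over the same ground set, not necessarily ideal, and let $\C$ consist of the minimal sets in $\C_1\cup\cdots\cup\C_s$. If $\C$ is ideal, then it is not $15s$-wise intersecting.
\end{THM}

\paragraph{What is not proved.} We do not settle Conjecture~\ref{con}. Moreover, for binary clutters Theorems~\ref{mod2} and~\ref{index} give the constant $14$, whereas Theorem~\ref{achl} gives the optimal constant $4$. The gain is in the range of clutters covered.

\paragraph{Earlier ideas.} The reduction to cores and cuboids is from~\cite{ACHL}; see also~\cite{ACS}. Abdi, Cornu\'ejols, Dadush and Dalirrooyfard~\cite{ACDD} showed that the relevant polytopes contain a large cube and therefore have exponentially many vertices. We reprove the versions we need in Proposition~\ref{setcore}~(2) and Lemma~\ref{entropy}. Applying matroid partition in this way is the method of Jaeger's proof~\cite{Jaeger}. Choosing a member that meets every minimum cover once is a standard device, used for perfect matchings by Kaiser, Kr\'al' and Norine~\cite{KKN} and for uniform clutters by Dupont and Villarreal~\cite{DV}.

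Two observations drive the new results. Contracting the complement of such a member raises the covering number, so the step gains more each time it is repeated. And the counting bound of~\cite{ACDD}, applied to every projection, supplies the rank inequalities that matroid partition requires, up to an exceptional set that the first observation controls.

\subsection{Paper outline}

\begin{center}
\begin{tabular}{|m{0.5cm}|m{12.5cm}|}
\hline
\S\ref{sec:raise} & We show how to raise the covering number, and prove Theorem~\ref{factorial}.\\
\hline
\S\ref{sec:cuboids} & We pass from an ideal clutter to a set of $0$--$1$ points all of whose projections are large.\\
\hline
\S\ref{sec:binary} & We bring in binary matroids, and prove Theorems~\ref{mod2}, \ref{index} and~\ref{union}.\\
\hline
\S\ref{sec:apps} & We give applications to colourings, to counting members, and to nearly binary clutters, and reduce Conjecture~\ref{con} to large covering numbers.\\
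\hline
\end{tabular}
\end{center}

\section{Raising the covering number}\label{sec:raise}

In this section, we prove Theorem~\ref{factorial}. We begin with two standard facts.

For $I\subseteq V$, \emph{deleting} $I$ gives the clutter $\C\setminus I$ over $V-I$ of the members disjoint from $I$. For $F\subseteq V$, \emph{contracting} $V-F$ gives the clutter $\C|F$ over $F$ of the minimal sets in $\{C\cap F:C\in\C\}$. The covers of $\C|F$ are exactly the covers of $\C$ contained in $F$. Both operations preserve idealness~\cite{Seymour77}.

The clutter of minimal covers of $\C$ is its \emph{blocker}. The blocker of an ideal clutter is ideal~\cite{Fulkerson,Lehman}, and we use this in the following form.

\begin{LE}[\cite{Fulkerson,Lehman}]\label{decompose}
Let $\C$ be ideal, and let $x\in\mathbb{R}^V_+$ satisfy $x(B)\geq 1$ for every cover $B$. Then there is $\lambda\in\mathbb{R}^{\C}_+$ with $\1^\top\lambda=1$ and $\sum_{C}\lambda_C\chi_C\leq x$. If $B$ is a cover with $x(B)=1$, then $|C\cap B|=1$ whenever $\lambda_C>0$.
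\end{LE}

The last sentence holds because $1=x(B)\geq\sum_C\lambda_C|C\cap B|\geq 1$.

\begin{LE}\label{trace}
Let $\C$ be ideal and $k$-wise intersecting, and let $1\leq j<k$. If $F\subseteq V$ contains the intersection of $j$ members, then $\C|F$ is ideal and $(k-j)$-wise intersecting.
\end{LE}
\begin{proof}
Any $k-j$ members of $\C$ share an element with the $j$ given members, and that element lies in $F$. Thus any $k-j$ members of $\C|F$ have a common element. Every cover of $\C|F$ is a cover of $\C$, so $\tau(\C|F)\geq 2$.
\end{proof}

\begin{PR}\label{step}
Let $\C$ be ideal and $k$-wise intersecting, where $k\geq 2$, and let $\tau:=\tau(\C)$. Then there is a member $C$ with $|C|\leq|V|/\tau$ such that $\C|C$ is ideal, is $(k-1)$-wise intersecting, and has covering number at least $\tau+1$.
\end{PR}
\begin{proof}
Apply Lemma~\ref{decompose} to $x=\frac1\tau\1$. As $\sum_C\lambda_C|C|\leq|V|/\tau$, some member $C$ has $\lambda_C>0$ and $|C|\leq|V|/\tau$. This member meets every minimum cover exactly once. Since $\tau\geq 2$, it contains no minimum cover, so $\tau(\C|C)\geq\tau+1$. The other assertions follow from Lemma~\ref{trace} with $j=1$.
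\end{proof}

\begin{proof}[Proof of Theorem~\ref{factorial}]
We use induction on $k$ for (i) and (ii). For $k=1$ they say that $|V|\geq\tau$ and that a minimal cover exists. Let $k\geq2$, and take $C$ from Proposition~\ref{step}. By induction applied to $\C|C$,
$$|V|\geq\tau|C|\geq\tau\cdot(\tau+1)\cdots(\tau+k-1),$$
which is at least $(k+1)!$ as $\tau\geq2$. This proves (i). The minimal covers of $\C|C$ are minimal covers of $\C$. By induction they have at least $k-1$ different sizes, all larger than $\tau$, so (ii) holds.

Part (iii) is clear for $k=1$. If $k\geq 2$ and $C$ is any member, then $\C|C$ is ideal and $(k-1)$-wise intersecting by Lemma~\ref{trace}, so $|C|\geq k!$ by (i).
\end{proof}

\section{Cuboids}\label{sec:cuboids}

In this section, we attach to an ideal clutter a set of $0$--$1$ points, and bound the size of its projections.

Let $S\subseteq\{0,1\}^d$. For $Y\subseteq[d]:=\{1,\ldots,d\}$, denote by $S_Y$ the projection of $S$ onto the coordinates in $Y$. Some points \emph{agree on coordinate $i$} if they all have the same $i$th entry. The clutter $\cuboid(S)$ has $2d$ elements, and its members have incidence vectors $(p_1,1-p_1,\ldots,p_d,1-p_d)$ for $p\in S$. Members of $\cuboid(S)$ have a common element exactly when the corresponding points agree on some coordinate.

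A clutter is \emph{tangled} if its covering number is two and each element lies in a minimum cover. Its \emph{core} consists of the members that meet every minimum cover exactly once.

\begin{THM}[\cite{ACHL}, \S4.2]\label{core}
The core of an ideal tangled clutter is ideal.
\end{THM}

\begin{PR}\label{setcore}
Let $\C$ be an ideal clutter with $\tau(\C)\geq2$. Then there are $d\geq1$ and pairwise disjoint nonempty sets $U_1,W_1,\ldots,U_d,W_d\subseteq V$ such that, with
$$C_p:=\bigcup_{i:\,p_i=1}U_i\ \cup\bigcup_{i:\,p_i=0}W_i\quad\text{for }p\in\{0,1\}^d,\qquad S:=\{p: C_p\in\C\},$$
the following statements hold:
\begin{enumerate}[(1)]
\item if $C_p$ contains a member of $\C$, then $p\in S$,
\item $\conv(S)\supseteq[\frac13,\frac23]^d$, and
\item $\cuboid(S_Y)$ is ideal and has covering number two, for every nonempty $Y\subseteq[d]$.
\end{enumerate}
\end{PR}
\begin{proof}
Choose a maximal set $I$ with $\tau(\C\setminus I)\geq2$, and let $\C':=\C\setminus I$. Then $\C'$ is ideal, and it is tangled by the maximality of $I$. Let $G$ be the graph on $V-I$ whose edges are the minimum covers of $\C'$. It has no isolated vertex. Lemma~\ref{decompose}, applied to $\C'$ and $\frac12\1$, gives a member that meets each edge exactly once, so $G$ is bipartite. Let $(U_i,W_i)$, $i\in[d]$, be the bipartitions of its components. The subsets of $V-I$ that meet each edge exactly once are precisely the sets $C_p$.

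{\bf (1)} Suppose $C\subseteq C_p$ is a member of $\C$. Then $C\in\C'$. Each $v\in C_p$ has a neighbour $w\notin C_p$, and $\{v,w\}$ is a cover of $\C'$, so $v\in C$. Hence $C=C_p$.

{\bf (2)} Let $z\in[\frac13,\frac23]^d$. Define $x$ to be $z_i$ on $U_i$ and $1-z_i$ on $W_i$. Then $x(B)=1$ for every edge $B$ of $G$. Every other cover $B$ of $\C'$ has at least three elements, so $x(B)\geq1$. By Lemma~\ref{decompose}, $x\geq\sum_{p\in S}\lambda_p\chi_{C_p}$ for some convex multipliers $\lambda$. On $U_i$ this reads $z_i\geq\sum_p\lambda_pp_i$, and on $W_i$ it reads $1-z_i\geq1-\sum_p\lambda_pp_i$. Thus $z=\sum_p\lambda_pp$.

{\bf (3)} The core of $\C'$ is $\{C_p:p\in S\}$, and it is ideal by Theorem~\ref{core}. For each $i\in Y$ keep one element of $U_i$ and one of $W_i$, and contract all other elements of the core. The result is $\cuboid(S_Y)$, which is therefore ideal. By (2), no coordinate is constant on $S$, so the covering number is two.
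\end{proof}

Following~\cite{ACS}, we call $S$ a \emph{setcore} of $\C$. We use two immediate properties of the map $p\mapsto\chi_{C_p}$. It is affine over $GF(2)$, and sets $C_p$ have a common element exactly when the corresponding points agree on some coordinate.

Let $H$ be the binary entropy function, and put
$$\gamma:=1-H(\tfrac13)=\tfrac53-\log_23=0.08170\ldots>\tfrac1{13}+\tfrac1{210}.$$

\begin{LE}[\cite{ACDD}]\label{entropy}
If $S\subseteq\{0,1\}^d$ and $\conv(S)\supseteq[\frac13,\frac23]^d$, then $|S_Y|\geq2^{\gamma|Y|}$ for every $Y\subseteq[d]$.
\end{LE}
\begin{proof}
Let $m:=|Y|$ and $q\in\{0,1\}^Y$. The point $\frac13(q+\1)$ lies in $\conv(S_Y)$ and is at $\ell_1$-distance $m/3$ from $q$. The distance from $q$ is an affine function on $[0,1]^Y$, so some point of $S_Y$ is within distance $m/3$ of $q$. Thus the Hamming balls of radius $m/3$ around the points of $S_Y$ cover $\{0,1\}^Y$. Each ball has at most $2^{H(1/3)m}$ points, and the bound follows.
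\end{proof}

\section{Binary spaces and matroid partition}\label{sec:binary}

In this section, we prove Theorems~\ref{mod2}, \ref{index} and~\ref{union}. Points are added over $GF(2)$ throughout.

\subsection{Translating points}

Let $L$ be a linear subspace of $GF(2)^d$. The function $r(X):=\dim L_X$, for $X\subseteq[d]$, is the rank function of a matroid on $[d]$, which we call the \emph{matroid of $L$}. A set $X$ is independent exactly when $L_X=GF(2)^X$. We need the matroid union theorem.

\begin{THM}[Edmonds, Nash-Williams; see \cite{Schrijver}, Chapter 42]\label{partition}
Let $M_1,\ldots,M_m$ be matroids on $E$ with rank functions $r_1,\ldots,r_m$. Over all choices of an independent set $I_j$ of each $M_j$, the least size of $E-(I_1\cup\cdots\cup I_m)$ is
$$\max_{X\subseteq E}\Big(|X|-\sum_{j=1}^m r_j(X)\Big).$$
\end{THM}

The next lemma shows that, when $k$ points may be translated by vectors of $L$, only a set of coordinates of low rank can force them to agree.

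\begin{LE}\label{translate}
Let $L$ be a linear subspace of $GF(2)^d$ whose matroid has rank function $r$, and let $k\geq2$. There is a set $Y\subseteq[d]$ with $(k-1)\,r(Y)\leq|Y|$ that has the following property. For all $p^1,\ldots,p^k\in GF(2)^d$ there are $h^1,\ldots,h^k\in L$, each zero on $Y$, such that $p^1+h^1,\ldots,p^k+h^k$ agree on no coordinate outside $Y$.
\end{LE}
\begin{proof}
Choose $Y$ to maximize $|Y|-(k-1)r(Y)$. Comparison with the empty set gives $(k-1)r(Y)\leq|Y|$. Comparison with $Y\cup X$ gives
$$|X|\leq(k-1)\big(r(Y\cup X)-r(Y)\big)\qquad\forall X\subseteq[d]-Y.$$
Apply Theorem~\ref{partition} to $k-1$ copies of the matroid obtained by contracting $Y$. It shows that $[d]-Y$ is the union of sets $I_1,\ldots,I_{k-1}$ with $r(Y\cup I_j)=r(Y)+|I_j|$.

For each $j<k$, the kernel of the projection $L_{Y\cup I_j}\to L_Y$ has dimension $|I_j|$. Hence the vectors of $L$ that are zero on $Y$ take all possible values on $I_j$. Choose such a vector $h^j$ so that $p^j+h^j$ differs from $p^k$ in every coordinate of $I_j$, and let $h^k:={\bf 0}$.
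\end{proof}

\subsection{Proof of Theorem~\ref{mod2}}

\begin{proof}[Proof of Theorem~\ref{mod2}]
Let $S\subseteq\{0,1\}^d$ be a setcore of the clutter, and write its affine hull over $GF(2)$ as $p+L$. Take $Y$ from Lemma~\ref{translate} for $L$ and $k=14$. By Lemma~\ref{entropy},
$$\gamma|Y|\leq\log_2|S_Y|\leq r(Y)\leq|Y|/13.$$
As $\gamma>\frac1{13}$, the set $Y$ is empty. Starting from $14$ copies of $p$, the lemma therefore gives points $q^1,\ldots,q^{14}\in p+L$ that agree on no coordinate. Each $q^j$ is a sum of an odd number of points of $S$. Since $q\mapsto\chi_{C_q}$ is affine, $C_{q^1},\ldots,C_{q^{14}}$ are odd sums, and they have no common element.
\end{proof}

\subsection{Proof of Theorem~\ref{index}}

Here the set $Y$ need not be empty. Theorem~\ref{factorial} shows that it is large, and then its low rank forces many right-hand sides.

\begin{proof}[Proof of Theorem~\ref{index}]
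Let $t:=\beta(\C)$, with witnesses $A$ and $b_1,\ldots,b_t$. Let $S\subseteq\{0,1\}^d$ be a setcore of $\C$. Any set $C$ with $A\chi_C\in\{b_1,\ldots,b_t\}$ contains a member. So, by Proposition~\ref{setcore}~(1),
$$S=\big\{p\in\{0,1\}^d: A\chi_{C_p}\in\{b_1,\ldots,b_t\}\big\}.$$
The map $p\mapsto A\chi_{C_p}$ is affine. Let $L$ be the kernel of its linear part. Then $S$ is a union of at most $t$ cosets of $L$. Take $Y$ from Lemma~\ref{translate} for $L$ and $k$.

We claim that any $k$ points of $S$ agree on a coordinate in $Y$. Otherwise, translating them as in Lemma~\ref{translate} gives $k$ points of $S$ that agree on no coordinate at all. These yield $k$ members of $\C$ without a common element, a contradiction.

It follows that $Y\neq\emptyset$ and, by Proposition~\ref{setcore}~(3), that $\cuboid(S_Y)$ is ideal and $k$-wise intersecting. Theorem~\ref{factorial}~(i) gives $2|Y|\geq(k+1)!$. On the other hand, Lemma~\ref{entropy} and $k\geq14$ give
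$$2^{\gamma|Y|}\leq|S_Y|\leq t\,2^{r(Y)}\leq t\,2^{|Y|/13}.$$
Therefore
$$\log_2t\geq\Big(\gamma-\frac1{13}\Big)|Y|\geq\frac{|Y|}{210}\geq\frac{(k+1)!}{420}.$$
For $k=14$ the right-hand side is $3\,113\,510\,400>3\cdot10^9$.
\end{proof}

\subsection{Proof of Theorem~\ref{union}}

\begin{proof}[Proof of Theorem~\ref{union}]
We may assume that $\tau(\C)\geq2$. Let $S\subseteq\{0,1\}^d$ be a setcore of $\C$. For $j\in[s]$, let $T_j$ be the set of points $p$ such that $C_p$ is an odd sum of $\C_j$. Each $T_j$ is empty or an affine subspace of $GF(2)^d$. Every member of $\C$ belongs to some $\C_j$, so $S\subseteq T_1\cup\cdots\cup T_s$. Every odd sum of $\C_j$ contains a member of $\C_j$, and hence one of $\C$. By Proposition~\ref{setcore}~(1), we get $S=T_1\cup\cdots\cup T_s$.

For each nonempty $T_j$, let $M_j$ be the matroid of the linear space of which $T_j$ is a coset, and let $r_j$ be its rank function. For $X\subseteq[d]$, Lemma~\ref{entropy} gives $2^{\gamma|X|}\leq s\,2^{\max_jr_j(X)}$. As $\gamma>\frac1{13}$,
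$$|X|-13\sum_jr_j(X)\leq13\log_2s.$$
Apply Theorem~\ref{partition} to $13$ copies of each $M_j$. We obtain at most $13s$ sets, each independent in some $M_j$, that cover all coordinates outside a set $Y$ with $|Y|\leq13\log_2s$.

There are $2s$ points of $S$ that agree on no coordinate in $Y$. This is clear if $Y=\emptyset$. Otherwise $s\geq2$, and the ideal clutter $\cuboid(S_Y)$ has at most $26\log_2s<(2s+1)!$ elements, so Theorem~\ref{factorial}~(i) provides the points. Let $p$ be one of them. For each of the independent sets $I$ above, say of $M_j$, add a point of $T_j$ that differs from $p$ throughout $I$. We now have at most $15s$ points of $S$ that agree on no coordinate, and so at most $15s$ members of $\C$ without a common element.
\end{proof}

\section{Four applications}\label{sec:apps}

In this last section, we collect some consequences and state the questions that remain.

Let $\C$ be a clutter whose members have size at least two. Its \emph{chromatic number} is the least number of colours needed to colour the elements with no member monochromatic. For $k\geq2$, this number is at most $k$ if and only if the blocker is not $k$-wise intersecting (\cite{ACHL}, \S3). Applying Theorem~\ref{factorial} to the blocker, whose minimal covers are the members of $\C$, gives the first application.

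\begin{CO}
Let $\C$ be an ideal clutter on $n$ elements whose members have size at least two. Its chromatic number is at most $(1+o(1))\log n/\log\log n$. It is also at most one more than the number of different sizes of members.
\end{CO}

The second application is a doubly exponential lower bound on the number of members, valid for every $k$.

\begin{CO}
An ideal $k$-wise intersecting clutter has at least $2^{(k+1)!/25}$ members.
\end{CO}
\begin{proof}
Let $S\subseteq\{0,1\}^d$ be a setcore. Then $\cuboid(S)$ is ideal and $k$-wise intersecting, so $2d\geq(k+1)!$. By Lemma~\ref{entropy}, the clutter has at least $|S|\geq2^{\gamma d}$ members, and $\gamma/2>1/25$.
\end{proof}

The third application proves Conjecture~\ref{con} for clutters that are binary up to a bounded error.

\begin{CO}
Let $\C$ be an ideal clutter in which every odd sum contains all but at most $s$ elements of some member. If $k\geq15$ and $(k-13)!>14s$, then $\C$ is not $k$-wise intersecting.
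\end{CO}
\begin{proof}
Suppose it is. Take odd sums $D_1,\ldots,D_{14}$ from Theorem~\ref{mod2}, and members $C_j$ with $|C_j-D_j|\leq s$. The set $F:=\bigcup_j(C_j-D_j)$ has at most $14s$ elements and contains $C_1\cap\cdots\cap C_{14}$. By Lemma~\ref{trace}, $\C|F$ is ideal and $(k-14)$-wise intersecting. Theorem~\ref{factorial}~(i) then gives $14s\geq(k-13)!$, a contradiction.
\end{proof}

The fourth application shows that it suffices to prove the conjecture for large covering numbers.

\begin{CO}\label{large}
Let $\tau_0,k_0\geq2$. If no ideal clutter with covering number at least $\tau_0$ is $k_0$-wise intersecting, then no ideal clutter is $(k_0+\tau_0-2)$-wise intersecting.
\end{CO}
\begin{proof}
Given an ideal $(k_0+\tau_0-2)$-wise intersecting clutter, apply Proposition~\ref{step} a total of $\tau_0-2$ times. The result is ideal and $k_0$-wise intersecting, with covering number at least $\tau_0$.
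\end{proof}

In particular, Conjecture~\ref{con} holds with $k=4$ if every ideal clutter with covering number at least four has two disjoint members. We do not know whether this is so. Nor do we know the best constant in Theorem~\ref{mod2}. It is at most $14$, and the binary example of~\cite{ACHL} shows that it is at least $4$.

{\small
\begin{thebibliography}{99}

\bibitem{ACDD} A.~Abdi, G.~Cornu\'ejols, D.~Dadush, and M.~Dalirrooyfard. Lower bounds for cube-ideal set-systems. arXiv:2505.14497.

\bibitem{ACHL} A.~Abdi, G.~Cornu\'ejols, T.~Huynh, and D.~Lee. Idealness of $k$-wise intersecting families. arXiv:1912.00614.

\bibitem{ACS} A.~Abdi, G.~Cornu\'ejols, and M.~Superdock. Clean tangled clutters, simplices, and projective geometries. arXiv:1908.10629.

\bibitem{DV} L.~A. Dupont and R.~H. Villarreal. Algebraic and combinatorial properties of ideals and algebras of uniform clutters of TDI systems. arXiv:0801.1478.

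\bibitem{Fulkerson} D.~R. Fulkerson. Blocking polyhedra. In \emph{Graph Theory and its Applications}, pages 93--112. Academic Press, 1970.

\bibitem{Jaeger} F.~Jaeger. Flows and generalized coloring theorems in graphs. \emph{J. Combin. Theory Ser. B}, 26:205--216, 1979.

\bibitem{KKN} T.~Kaiser, D.~Kr\'al', and S.~Norine. Unions of perfect matchings in cubic graphs. In \emph{Topics in Discrete Mathematics}, pages 225--230. Springer, 2006.

\bibitem{Lehman} A.~Lehman. On the width-length inequality. \emph{Math. Programming}, 17:403--417, 1979.

\bibitem{Schrijver} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{Seymour77} P.~D. Seymour. The matroids with the max-flow min-cut property. \emph{J. Combin. Theory Ser. B}, 23:189--222, 1977.

\bibitem{Seymour81} P.~D. Seymour. Matroids and multicommodity flows. \emph{European J. Combin.}, 2:257--290, 1981.

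\end{thebibliography}
}

\end{document}
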